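\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\def\OO{{\mathcal O}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\SS{{\mathbf S}^3}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Prime amphicheiral knots with generalised free periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57K32, 57M60}

\begin{abstract}
Paoluzzi and Sakuma found prime amphicheiral knots that are invariant under a fixed-point-free involution of the $3$-sphere. We show that a fixed-point-free map of order $m$ can preserve a prime amphicheiral knot if and only if $m$ is even. For each $m$ and each type of amphicheirality, we determine all possible numbers of companions in the JSJ decomposition. We also prove that these knots are never fibred, and that their S-equivalence classes are exactly those of the $m$-fold connected sums of an amphicheiral knot with itself.
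\end{abstract}

\maketitle

\section{Introduction}

An oriented knot $K\subset\SS$ is \emph{$+$-amphicheiral} (respectively \emph{$-$-amphicheiral}) if some orientation-reversing diffeomorphism of $\SS$ maps $K$ to itself preserving (respectively reversing) its orientation. An amphicheiral knot has \emph{type} $+$ or $-$ if it has only the corresponding property, and type $\pm$ if it has both.

Following the terminology of \cite{BRW}, a \emph{generalised free period} of $K$ of order $m\ge2$ is a diffeomorphism $g$ of $(\SS,K)$ of order $m$ that has no fixed point. Powers of $g$ are allowed to have fixed points. If no nontrivial power does, as is automatic when $m=2$, then $g$ is a \emph{free period}.

Sakuma \cite{S1,S2} proved that an amphicheiral knot has no free period if it is hyperbolic, and none of order greater than $2$ if it is prime. Paoluzzi and Sakuma \cite[Theorem 1.1]{PS} then constructed infinitely many prime knots of each type with free period $2$. Boyle, Rouse and Williams \cite{BRW} classified finite group actions on knots. Their classification excludes generalised free periods for hyperbolic amphicheiral knots, whereas rotations of every order do occur for such knots. It does not settle the case of satellites, for which a period and an orientation-reversing symmetry need not lie in a common finite group.

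Our first result gives the full range of orders. Its second assertion, for $m=2$, is the theorem of Paoluzzi and Sakuma. We regard $\SS$ as the unit sphere of $\C^2$, and for even $m$ we set
\[
u_m(z_1,z_2)=(-z_1,\,e^{2\pi i/m}z_2).
\]

\begin{Theorem}\label{thm1}
{\rm(1)} If a prime amphicheiral knot has a generalised free period $g$ of order $m$, then $m$ is even and $\langle g\rangle$ is conjugate to $\langle u_m\rangle$ in $\mathrm{Diff}(\SS)$.

{\rm(2)} For every even $m\geq 2$ and each of the three types, there are infinitely many prime knots of that type with a generalised free period of order $m$.
\end{Theorem}

The \emph{root} of a knot $K$ is the JSJ piece $E_0$ of its exterior $E(K)$ that contains $\partial E(K)$. Let $\mu(K)$ be the number of JSJ tori in $\partial E_0$. For $m=2$, it is shown in \cite[Theorem 1.4]{PS} that the least value of $\mu(K)$ is $2$ for $-$-amphicheiral knots and $3$ for $+$-amphicheiral knots. We determine all values, for all $m$.

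\begin{Theorem}\label{thm2}
Fix an even $m\ge2$, an integer $\mu\ge0$ and a type. There is a prime knot $K$ of that type, with a generalised free period of order $m$ and with $\mu(K)=\mu$, if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\mu\ge3$ and $\mu\equiv0$ or $1\pmod m$;
\item[(b)] $m=4$, $\mu\ge6$ and $\mu\equiv2\pmod4$;
\item[(c)] $m=2$, $\mu=2$ and the type is $-$;
\item[(d)] $m=4$, $\mu=2$ and the type is $\pm$.
\end{enumerate}
In each of these cases there are infinitely many such knots.
\end{Theorem}

In particular, for free period $2$, every $\mu\ge3$ occurs in every type.

Write $mJ$ for the connected sum of $m$ copies of a knot $J$. If $J$ is amphicheiral, then $mJ$ is an obvious composite example of an amphicheiral knot with a period of the kind considered here. The next theorem, which appears to be new also for $m=2$, shows that Seifert forms cannot tell the prime examples from these.

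\begin{Theorem}\label{thm3}
Let $m\geq 2$ be even.

{\rm(1)} Let $K$ be a prime amphicheiral knot with a generalised free period of order $m$. Then $K$ is S-equivalent to $mJ$ for a knot $J$ that is $\epsilon$-amphicheiral whenever $K$ is. In particular, the Alexander polynomial of $K$ is an $m$-th power. Moreover, $K$ is not fibred.

{\rm(2)} Conversely, for every amphicheiral knot $J$, there are infinitely many prime knots that are S-equivalent to $mJ$, have a generalised free period of order $m$, and are $\epsilon$-amphicheiral whenever $J$ is.
\end{Theorem}

The Conway polynomials of $-$-amphicheiral knots are the products $\phi(z)\phi(-z)$ with $\phi\in\Z[z]$ and $\phi(0)=1$ (see \cite{H} for necessity and \cite{BC} for realisation). Hence those of the prime $-$-amphicheiral knots with a generalised free period of order $m$ are exactly the polynomials $(\phi(z)\phi(-z))^m$. In the $+$-amphicheiral case, Theorem~\ref{thm3} reduces the question to the corresponding one without a period, which we do not address.

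The general strategy comes from \cite{PS}: the root is the exterior of a hyperbolic link with a mirror symmetry, and knots are obtained from such links by attaching companions. The links $L_{2n}$ of \cite[Remark 9.1]{PS} already have rotational symmetries, although these are not extended to the knots there. The main additions here are an induction that controls the period inside the companions, and constructions of roots with every permitted number of components.

\bigskip

In Section~\ref{s:knots} we pass from links to knots, and in Section~\ref{s:roots} we describe the links. Section~\ref{s:structure} contains the restrictions on the root. Theorems~\ref{thm1} and \ref{thm2} are proved in Section~\ref{s:proofs}, and Theorem~\ref{thm3} in Section~\ref{s:more}. Hyperbolicity of the links is established in Sections~\ref{s:flat} and \ref{s:knotted}.

\section{Constructing the knots}\label{s:knots}

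In Sections~\ref{s:knots} and \ref{s:roots}, $m$ is even and $u=u_m$. Put
\[
\sigma_1(z_1,z_2)=(\bar z_1,z_2),\qquad \sigma_2(z_1,z_2)=(z_1,\bar z_2),\qquad S_j=\Fix(\sigma_j),
\]
and let $A$ be the circle $\{z_2=0\}$. The even powers of $u$ are rotations about $A$, and the odd powers have no fixed point. We call an element of $\mathrm O(4)$ a \emph{reflection} if its fixed set in $\SS$ is a $2$-sphere, its \emph{mirror}. The negative of a reflection is a \emph{point reflection}; it has two fixed points.

Let $L=K_0\cup\OO$ be a link, where $\OO=O_1\cup\dots\cup O_\mu$ is trivial. Replace a tubular neighbourhood of each $O_i$ by the exterior of a nontrivial knot $K_i$, its \emph{companion}, interchanging meridians and longitudes. Then $K_0$ becomes a knot $K$ in $\SS$. If $L$ is hyperbolic, then $K$ is prime, its root is $E(L)$, and $\mu(K)=\mu$.

Let $w_i=|\lk(K_0,O_i)|$. When $w_i\ne0$, we orient $O_i$ so that the linking number is positive, and orient $K_i$ so that its meridian is the longitude of $O_i$.

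\begin{remark}\label{r:sym}
Suppose $L$ is hyperbolic. Up to isotopy, a diffeomorphism of $(\SS,K)$ preserves $E(L)$ and induces a diffeomorphism of $(\SS,L)$. If it sends $O_i$ to $O_j$ and $w_i\neq0$, it carries $(\SS,K_i)$ to $(\SS,K_j)$ with the same effect on the two orientations as it has on $(\SS,K)$.

Conversely, a diffeomorphism of $(\SS,L)$ preserving $K_0$ gives a diffeomorphism of $(\SS,K)$ as soon as the maps it induces on the boundary tori extend over the companion exteriors. This is automatic for the components whose companion is one fixed knot of type $\pm$, provided that they are permuted among themselves.
\end{remark}

\begin{definition}
A hyperbolic link $L=K_0\cup\OO$, with $\OO$ trivial, \emph{provides an admissible root of order $m$} if $u$ preserves $K_0$ and $\OO$, and each component of $\OO$ is of one of the following kinds:
\begin{itemize}
\item \emph{ordinary}: its stabiliser in $\langle u\rangle$ is trivial;
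\item \emph{axial}: it is equal to $A$;
\item \emph{polar}: $m=4$ and the component meets $A$ in two points, so that $u^2$ is a strong inversion of it.
\end{itemize}
\end{definition}

\begin{Lemma}\label{l:construct}
Let $L$ provide an admissible root of order $m$. Attach the same companion, equivariantly, to all components in a $\langle u\rangle$-orbit. Suppose that polar components receive strongly invertible knots, and that an axial component receives a knot of the form $mJ$. Then $K$ has a generalised free period of order $m$.
\end{Lemma}

\begin{proof}
We extend $u|_{E(L)}$. Over an ordinary orbit, permute the $m$ companion exteriors cyclically. Over a polar orbit, interchange the two exteriors in such a way that the square acts on each by a strong inversion.

The exterior of $mJ$ is the union of $m$ copies of $E(J)$ and $Q\times\R/\Z$, where $Q$ is a disc with $m$ symmetrically placed holes. Rotate $Q$ by $2\pi/m$, translate $\R/\Z$ by $1/2$, and permute the copies of $E(J)$. This map has order $m$ and no fixed point. On the boundary torus it is the translation by $1/m$ of a longitude and $1/2$ of a meridian. The map $u$ translates $\partial N(A)$ by $1/m$ of a meridian and $1/2$ of a longitude, so the two maps can be glued.
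\end{proof}

\section{Links providing admissible roots}\label{s:roots}

We need three families of links. In all of them $A$ is a component exactly when $\mu$ is odd.

\begin{Proposition}\label{p:roots}
There is a link $K_0\cup\OO$ providing an admissible root of order $m$, where $\OO$ has $\mu$ components, with the following additional properties.
\begin{enumerate}
\item In cases {\rm(a)}, {\rm(b)} and {\rm(d)} of Theorem~\ref{thm2}: the link is invariant under $\sigma_1$ and $\sigma_2$, both preserve $K_0$, and $K_0\subset S_1$. If $\mu$ is odd, then $|\lk(K_0,A)|=1$. If $\mu=m+1$, all other components have $w_i=0$.
\item In cases {\rm(a)} and {\rm(b)} with $\mu$ even: $K_0\subset S_1$, each $O_i$ is $\sigma_1$-invariant and crosses $S_1$ in two points, and each ordinary component has $w_i=1$.
\item In cases {\rm(a)}, {\rm(b)} and {\rm(c)} with $\mu$ even: $K_0$ is a composite knot, and $\sigma_2$ preserves $\OO$ and reverses $K_0$.
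\end{enumerate}
\end{Proposition}

Here we describe the links of (1) and (2). Their hyperbolicity is proved in Section~\ref{s:flat}, and (3) is proved in Section~\ref{s:knotted}.

\subsection{A ring of circles}\label{ss:ring}

Let $r=mk\ge4$. On $S_1$ use the coordinates $x=z_1\in[-1,1]$ and $s=\frac r{2\pi}\arg z_2\in\R/r\Z$. Then
\[
u(x,s)=(-x,s+k),\qquad \sigma_2(x,s)=(x,-s).
\]
For $i\in\Z/r\Z$, let $\alpha_i$ be the arc $\{x=0,\ |s-i|\le1/3\}$. Thicken $\alpha_i$ perpendicularly to $S_1$ to a thin $\sigma_1$-invariant disc, and let $O_i$ be its boundary. These $r$ circles form a trivial link with ordinary components, invariant under $u$, $\sigma_1$ and $\sigma_2$. We call it the \emph{ring}. Let $\Sigma$ be the punctured sphere $S_1\setminus\OO$. A curve in $\Sigma$ has linking number $\pm1$ or $0$ with $O_i$, according to whether it separates the ends of $\alpha_i$ or not.

Let $c_i$ be the circle of radius $1/4$ about $(0,i+1/2)$ in these coordinates. It encloses one end of $\alpha_i$ and one end of $\alpha_{i+1}$. Let $T$ be the product of the Dehn twists along the $c_i$, $0\le i<r$, with exponents $(-1)^{\lfloor i/k\rfloor}$. Both $u$ and $\sigma_2$ reverse the orientation of $S_1$ and change the sign of these exponents. So $T$ can be chosen to commute with them.

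We will take $K_0=T^j(K')$ with $j$ large, where $K'$ is a $u$-invariant curve that \emph{crosses} every $c_i$, that is, has nonzero geometric intersection number with it in $\Sigma$. We use the following standard fact about a hyperbolic metric on $\Sigma$.

\medskip
\noindent$(*)$ \emph{If a curve crosses all components of a multicurve, then, after sufficiently high powers of the twists along these components, its geodesic representative follows each of them arbitrarily closely for an arbitrarily long time.}

\subsection{The links of Proposition~\ref{p:roots}(1)}\label{ss:two}

Choose a smooth even function $\psi$ with $|\psi|<1$, $\psi(s+k)=-\psi(s)$, $\psi(0)=3/4$, and
\[
\psi(i+1/3)>0>\psi(i+2/3)\qquad(0\le i<k).
\]
Let $K'$ be the graph $x=\psi(s)$. It is invariant under $u$ and $\sigma_2$. It separates the two punctures inside each $c_i$, so it crosses $c_i$. The union of $K_0=T^j(K')$ and the ring is the link for $\mu=mk\ge4$.

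For $\mu=mk+1\ge5$ we add $A$. The sublink $\OO$ stays trivial, because $A$ bounds a hemisphere $\{\arg z_2=\mathrm{const}\}$ that passes between two discs of the ring. The curve $K_0$ separates the two points of $A\cap S_1$, so $|\lk(K_0,A)|=1$. If $k=1$, then $\psi(i-1/3)=\psi(i+1/3)$ for all $i$, so the ring components have $w_i=0$. For $(m,\mu)=(2,3)$, take the quotient of the link for $(6,7)$ by the rotation $u_6^2$. The maps $u_6,\sigma_1,\sigma_2$ descend to $u_2,\sigma_1,\sigma_2$, and the properties just listed persist.

For $m=4$ and $\mu=4k+2\ge6$ we add instead the polar components
\[
O_N=\{\im z_2=0,\ \re z_1=1/2\},\qquad O_S=u(O_N).
\]
They bound the disc $\{\im z_2=0,\ \re z_1\ge1/2\}$ and its image under $u$. These discs miss each other and the discs of the ring, so $\OO$ is again trivial.

Finally, for $(m,\mu)=(4,2)$, take $O_N$, $O_S$ and the curve $x=\frac34\cos(2\arg z_2)$ in $S_1$. This link is the Borromean rings.

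\subsection{The links of Proposition~\ref{p:roots}(2)}\label{ss:one}

If $\mu=mk$, let $\OO$ be the ring. If $m=4$ and $\mu=4k+2$, let $\alpha_N$ be the arc that starts at $(1/8,1/2)$, runs at constant $s$ to the pole $x=1$, and comes down to $(1/8,2k+1/2)$. Its ends lie inside $c_0$ and $c_{2k}$. Put $\alpha_S=u(\alpha_N)$, thicken both arcs as before, and add the two resulting polar components to the ring.

Start with a graph $x=\psi(s)$ in $\Sigma$ such that $\psi(s+k)=-\psi(s)$ and $\psi(i-1/3)\psi(i+1/3)<0$ for all $i$. It crosses the boundary $d_i$ of a thin neighbourhood of each $\alpha_i$, $i\in\Z/r\Z$. Twist it many times along all the $d_i$, with signs $(-1)^{\lfloor i/k\rfloor}$, and call the result $K'$. It is $u$-invariant. Since $d_i$ crosses $c_i$, so does $K'$, by $(*)$. Dehn twists do not change the way in which a curve partitions the punctures. Hence $K_0=T^j(K')$ has linking number $\pm1$ with every component of the ring.

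\section{Structure of amphicheiral knots with a generalised free period}\label{s:structure}

We use freely the equivariant JSJ decomposition and the fact that finite group actions on the pieces preserve geometric structures \cite{MS,DL}. Finite group actions on $\SS$ are conjugate to orthogonal ones \cite[Theorem E]{DL}. By the Smith conjecture \cite{MB}, no nontrivial orientation-preserving periodic map of $\SS$ fixes a nontrivial knot pointwise.

Let a finite group act on a knot exterior $E(K)$, trivially on $H_1$. Choose an invariant closed $1$-form $\eta$ with period $1$ on the meridian, and define the \emph{shift} of an element $h$ by
\[
\beta(h)=\int_p^{h(p)}\eta\ \in\R/\Z .
\]
This does not depend on $p$ or $\eta$, and $\beta$ is a homomorphism. The shift is $0$ if $h$ has a fixed point in $E(K)$. If $h$ rotates an invariant meridian, the shift is the amount of rotation. If $h$ acts on $\partial E(K)$ as a translation, the shift is the meridional component of that translation.

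Suppose that $K$ is nontrivial and that a periodic map $h$ of $E(K)$ acts on the boundary as a nontrivial translation. Then $h$ extends to $\SS$, and by the Smith conjecture the extension has no fixed point in $N(K)$. So the translation is not along the meridian. If moreover $h$ has no fixed point, the extension is a generalised free period of $K$.

A generalised free period preserves the orientations of $\SS$ and $K$, since it has no fixed point in either. For free periods, the following description of composite knots goes back to \cite{S1}.

\begin{Lemma}\label{l:composite}
Let $K$ be a composite knot with a generalised free period $g$ of order $m$. Then $K=K^*\#\,mJ$, where $K^*$ and $J$ are $\epsilon$-amphicheiral whenever $K$ is. Moreover, either $K^*$ is trivial and $\beta(g)\ne0$, or $K^*$ is prime and has a generalised free period of order $m$ with the same shift as $g$.
\end{Lemma}

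\begin{proof}
The root is $Q\times{\mathbf S}^1$, where $Q$ is a planar surface and the fibres are meridians. The map $g$ induces a rotation of $Q$ of order $m$ preserving the outer boundary. This rotation has either one fixed point or one further invariant boundary circle, and it permutes the remaining boundary circles freely. In the first case $g$ rotates an invariant fibre nontrivially, so $\beta(g)\neq0$. In the second case it preserves the exterior of a prime summand $K^*$, whose meridian is that of $K$, so the shifts agree.

If $K^*$ is nontrivial, it is the only prime knot whose multiplicity in $K$ is not divisible by $m$. The assertion on amphicheirality now follows from the uniqueness of prime decomposition.
\end{proof}

Now let $K$ be prime and amphicheiral, with a generalised free period $g$ of order $m$. Torus knots and cable knots are not amphicheiral \cite[Lemma 4.2]{PS}. So the root is the exterior of a hyperbolic link $L=K_0\cup\OO$, with $\OO$ trivial and possibly empty, and $K$ is obtained from $L$ as in Section~\ref{s:knots}.

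Let $\Gamma$ be the finite group of isometries of the root that extend to diffeomorphisms of $(\SS,K)$. Let $\Gamma_0$ be the normal subgroup of those whose extensions preserve the orientations of both $\SS$ and $K$. We use the following result of Sakuma (see \cite[Lemma 2.2]{S1} and \cite[Lemma 4.3 and Remark 4.4]{PS}), whose proof does not involve a period of $K$:

\medskip
\noindent\emph{The action of $\Gamma$ extends to $(\SS,L)$. The group $\Gamma_0$ is cyclic and acts effectively, hence freely, on $K_0$.}
\medskip

We may assume that $\Gamma\subset\mathrm O(4)$, and that $g$ agrees on the root with an element $\bar g\in\Gamma_0$. Shifts of elements of $\Gamma$ refer to the knot $K_0$. Note that $\beta(g)=\beta(\bar g)$. Let $N=|\Gamma_0|$.

\begin{Lemma}\label{l:group}
Suppose that $\bar g$ has no fixed point. Then $N$ is even and, in suitable coordinates, $\Gamma_0$ is generated by $u=u_N$. We have $\beta(u)=1/2$ and $\langle\bar g\rangle=\langle u_m\rangle$. Moreover:
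\begin{enumerate}
\item If $K$ is $+$-amphicheiral, then $K_0$ lies in the mirror of a reflection in $\Gamma$, and $u$ interchanges the two sides of this mirror.
\item If $K$ is $-$-amphicheiral, we may assume that $\sigma_2\in\Gamma$ and that $\sigma_2$ reverses $K_0$. The map $\tau=u\sigma_2$ is a point reflection whose fixed points lie on $K_0$. The mirrors of the reflections $u^{2j}\sigma_2$ cut $\SS$ into $N$ balls, called \emph{chambers}. These are permuted simply transitively by $\Gamma_0$, and each meets $K_0$ in one arc.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u$ generate $\Gamma_0$. It has no fixed point, since $\bar g$ has none.

Suppose that $K$ is $+$-amphicheiral. The subgroup of $\Gamma$ preserving the orientation of $K_0$ has order $2N$. If it acted effectively on $K_0$, it would be cyclic, generated by an orientation-reversing map $v$ of $\SS$. But $v$ has a fixed point and $\Gamma_0=\langle v^2\rangle$, a contradiction. So the kernel of the action on $K_0$ is generated by a reflection, whose mirror $S$ contains $K_0$.

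The map $u$ preserves $S$. It interchanges the sides of $S$, for otherwise it would fix their centres. Thus $u$ acts as $-1$ on the line normal to $S$, and with determinant $-1$ on the hyperplane spanned by $S$. Hence $-1$ is an eigenvalue of $u$ of multiplicity at least $2$. Also, $u$ turns the normal planes of $K_0$ by $\pi$ with respect to the framing given by $S$. That is the zero framing, so $\beta(u)=1/2$.

Suppose that $K$ is $-$-amphicheiral, and let $\gamma\in\Gamma$ reverse both orientations. The squares of $\gamma$ and $u\gamma$ lie in $\Gamma_0$ and have fixed points on $K_0$, so they are trivial. Hence each of $\gamma$, $u\gamma$ is a reflection or a point reflection. They are not of the same kind, since otherwise $u$ would be a product of two reflections and would have fixed points. It follows that there is a reflection $\sigma\in\Gamma$, reversing $K_0$, such that $\tau=u\sigma$ is a point reflection. Thus $-u$ is a product of two reflections, and again $-1$ is an eigenvalue of $u$ of multiplicity at least $2$.

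The map $\tau$ reverses $K_0$, so both its fixed points lie on $K_0$. It rotates a meridian around either of them by $\pi$. Hence $\beta(\tau)=1/2$, while $\beta(\sigma)=0$. So $\beta(u)=1/2$.

In both cases we can write $u(z_1,z_2)=(-z_1,\omega z_2)$. If $\omega$ had odd order, an odd power of $u$ would have fixed points outside $K_0$, although its shift is $1/2$. So $\omega$ has even order $N$, and we may take $u=u_N$. As $\bar g$ is an odd power of $u$, the integer $N/m$ is odd and $\langle\bar g\rangle=\langle u_m\rangle$.

In case (2), $\sigma$ conjugates $u$ to $u^{-1}$, so the coordinates can be chosen with $\sigma=\sigma_2$. The chambers are the wedges $2\pi j/N\le\arg z_2\le2\pi(j+1)/N$. Each of the $N/2$ mirrors meets $K_0$ in two points, and $K_0$ misses $A$ if $N>2$. This gives one arc in each chamber.
\end{proof}

\begin{Proposition}\label{p:shift}
Let $g$ be a generalised free period of a nontrivial amphicheiral knot $K$. Then $\beta(g)\ne0$. If $K$ is prime, then $\bar g$ has no fixed point and $\beta(g)=1/2$.
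\end{Proposition}

\begin{proof}
We use induction on the number of JSJ pieces of $E(K)$. The composite case follows from Lemma~\ref{l:composite}.

Let $K$ be prime, and suppose that $\bar g$ has a fixed point. It has none in the root or on $K_0$, so $\Fix(\bar g)$ is a component $O_1$ of $\OO$. Since $\langle\bar g\rangle$ is normal in $\Gamma$, this component is $\Gamma$-invariant, and hence $K_1$ is amphicheiral. The map $g$ translates $\partial E(K_1)$ along the meridian of $O_1$, which is the longitude of $K_1$. It therefore induces a generalised free period of $K_1$ with shift $0$, contrary to the induction hypothesis.

So $\bar g$ has no fixed point. By Lemma~\ref{l:group} it is an odd power of $u$, and $\beta(g)=1/2$.
\end{proof}

Lemma~\ref{l:group} thus applies to every prime amphicheiral $K$. Replacing $g$ by another generator of $\langle g\rangle$, we assume from now on that $\bar g=u_m$. Call a component of $\OO$ \emph{central} if it is $\bar g$-invariant.

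\begin{Lemma}\label{l:orbits}
Every component of $\OO$ is ordinary, central or polar with respect to $\bar g$. There is at most one central component, and if there is one, then there are no polar components.
\end{Lemma}

\begin{proof}
Let $O_i\ne A$ have nontrivial stabiliser $H$ in $\langle\bar g\rangle$. Suppose first that $H$ contains a nontrivial even power $\rho$ of $\bar g$.

If $O_i$ misses $A$, then $\rho$ has shift $0$ with respect to the knot $O_i$. So it translates $\partial N(O_i)$ along the longitude of $O_i$, which is the meridian of $K_i$. As $\rho$ extends periodically over $E(K_i)$, this contradicts the Smith conjecture.

If $O_i$ meets $A$, then it meets its image under $\bar g^2$, and so $\bar g^2$ preserves it. Since $\bar g^2$ fixes some but not all points of $O_i$, it reverses $O_i$, and $\bar g^4=1$. Thus $O_i$ is polar. It is not central, because the square of a map preserving $O_i$ cannot reverse it.

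If $H$ contains no nontrivial even power, then $H=\{\pm\mathrm{id}\}$. Two disjoint knots invariant under $-\mathrm{id}$ have odd linking number. So $O_i$ is the only such component of the trivial link $\OO$. It is therefore central, and $m=2$.

Finally, for $m>2$ we have seen that a central component equals $A$, and then no other component meets $A$.
\end{proof}

The first assertion of the next lemma is the argument of \cite[Claim 5.2]{PS}. For $m=2$, the last one is part of \cite[Proposition 6.1]{PS}.

\begin{Lemma}\label{l:mirror}
Let $S$ be a mirror as in Lemma~\ref{l:group}. Each component of $S\setminus L$ has negative Euler characteristic, and some $O_i$ crosses $S$ transversely in two points. Moreover $\mu\ge2$. In case {\rm(1)} of Lemma~\ref{l:group}, every $O_i$ crosses $S$ transversely in two points.
\end{Lemma}

\begin{proof}
The surface $S\setminus L$ is totally geodesic in $\SS\setminus L$. A component of $L$ that meets $S$ is invariant under the reflection, so it lies in $S$ or crosses $S$ in two points. If $n$ components cross, then $2-2n=\chi(S\setminus L)<0$. So $n\ge2$.

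In case (1) this gives $\mu\ge2$. In case (2), suppose that $\mu=1$. Then $O_1$ crosses $S$. It is reversed by $\sigma_2$ and its orientation is preserved by $u$, so it is reversed by $\tau$. Hence it contains the fixed points of $\tau$, which is absurd, as these lie on $K_0$.

Now suppose, in case (1), that $O_i$ does not cross $S$. Then it has a longitude in the interior of one of the balls $B$ bounded by $S$. This longitude is null-homotopic in $\SS\setminus\OO$. Fold a null-homotopy into $B\setminus\OO$ by the reflection, and push it off $S$. It then misses $K_0$ too, which contradicts the incompressibility of $\partial E(L)$.
\end{proof}

\begin{Lemma}\label{l:borromean}
If $m=4$ and $\mu=2$, then $K$ has type $\pm$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:orbits}, $O_1$ and $O_2$ are polar and are interchanged by $\bar g$. Their common companion is invertible, because of $g^2$. It is also amphicheiral, because one of the $O_i$ crosses a mirror. By Remark~\ref{r:sym}, every diffeomorphism of $(\SS,L)$ preserving $K_0$ gives a symmetry of $K$.

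Suppose that $K$ is $+$-amphicheiral. The mirror $S$ presents $\OO$ as the double of a $2$-string tangle. Since $\OO$ is split, $S\setminus\OO$ is compressible, so a disc separates the two strings. Each string is unknotted, since its double is. The tangle is therefore trivial. The three hyperelliptic involutions of the four-punctured sphere $S\setminus\OO$ extend over it and preserve $K_0$ up to isotopy, and two of them reverse $K_0$. By doubling, $K$ is invertible.

Suppose that $K$ is $-$-amphicheiral. As $O_1$ meets $A$, it is preserved by $u^2$, and so $u^4=1$. Thus $N=4$. Each $O_i$ meets both mirrors and is invariant under both reflections. Their product reverses $O_i$, so one of them fixes $O_i$ pointwise. We may therefore assume that $O_1\subset S_2$ and $O_2\subset u(S_2)$.

By Lemma~\ref{l:mirror}, each of the two discs bounded by $O_1$ in $S_2$ is punctured twice. Since $\lk(O_1,O_2)=0$, one contains the two points of $O_2$ and the other the two points of $K_0$. The interior of a chamber meets $L$ only in an arc of $K_0$, which is unknotted because $L$ is hyperbolic. These data determine the chamber and its intersection with $L$ up to homeomorphism. Hence $(\SS,L)$ is the Borromean link of Subsection~\ref{ss:two}, and $\sigma_1$ shows that $K$ is $+$-amphicheiral.
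\end{proof}

\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm1}(1)]
By Proposition~\ref{p:shift}, $\beta(g)=1/2$, so $m$ is even. Conjugate $g$ to an orthogonal map. Both its rotation angles are nonzero. Since $\beta(g^2)=0$, the same proposition shows that $g^2$ has a fixed point. So one of the angles is $\pi$. If the other had odd order $n$, then $g^n$ would have fixed points outside $K$ and shift $1/2$, which is impossible. Hence it has order $m$, and $\langle g\rangle$ is conjugate to $\langle u_m\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{l:mirror}, $\mu\ge2$. By Lemma~\ref{l:orbits}, either $\mu\equiv0$ or $1\pmod m$, or $m=4$ and $\mu$ is even. If $\mu=2$, then $m=2$ or $m=4$. The type is $-$ in the first case by \cite[Theorem 1.4(2)]{PS}, and $\pm$ in the second by Lemma~\ref{l:borromean}. So the conditions are necessary.

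For the converse, let $R$ be an amphicheiral $2$-bridge knot. It is strongly invertible and has type $\pm$. Let $P$ be a nontrivial knot of the required type; such knots exist, for instance by \cite[Theorem 1.1]{PS}. In each of the following constructions, Lemma~\ref{l:construct} gives the period.

\medskip
{\bf Case 1.} \emph{$\mu$ is odd.} Use the link of Proposition~\ref{p:roots}(1). Attach $mP$ to $A$, and $R$ to the other components. The reflection $\sigma_1$ extends if $P$ is $+$-amphicheiral, and $\sigma_2$ extends if $P$ is $-$-amphicheiral. Conversely, any symmetry of $K$ preserves the only composite companion, and $|\lk(K_0,A)|=1$. By Remark~\ref{r:sym}, $K$ has the same type as $mP$, and hence as $P$.

\medskip
{\bf Case 2.} \emph{$\mu$ is even and the type is $\pm$.} Use the link of Proposition~\ref{p:roots}(1), with all companions equal to $R$. Both $\sigma_1$ and $\sigma_2$ extend.

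\medskip
{\bf Case 3.} \emph{$\mu$ is even and the type is $+$.} Use the link of Proposition~\ref{p:roots}(2). Attach the oriented knot $P$ to the ordinary components and $R$ to the polar ones. The map $\sigma_1$ reverses each $O_i$ and preserves its meridian, so it extends. The components with $w_i\ne0$ are exactly the ordinary ones, since $u^2$ reverses the polar ones. If $K$ were $-$-amphicheiral, then $P$ would be too, by Remark~\ref{r:sym}.

\medskip
{\bf Case 4.} \emph{$\mu$ is even and the type is $-$.} Use the link of Proposition~\ref{p:roots}(3), with all companions equal to $R$. Then $\sigma_2$ extends. As $K_0$ is nontrivial, $K$ is not $+$-amphicheiral, by Lemma~\ref{l:group}(1).

\medskip
Varying $R$, or replacing $P$ by $nP$, gives infinitely many knots, which are distinguished by their JSJ decompositions.
\end{proof}

Theorem~\ref{thm1}(2) follows by taking $\mu=m+1$.

\section{More information on the knots}\label{s:more}

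We use two classical results. Two knots are S-equivalent if and only if their Blanchfield forms are isometric \cite{Tr}. The Blanchfield form of a satellite with winding number $w$ is the orthogonal sum of the form of the pattern and the form of the companion with $t$ replaced by $t^w$ \cite{LM}. Thus, up to S-equivalence, attaching $K_i$ has no effect if $w_i=0$, and amounts to adding a summand $K_i$ if $w_i=1$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
(1) We prove the statement on S-equivalence for all nontrivial amphicheiral knots with a generalised free period of order $m$, by induction on the number of JSJ pieces. Lemma~\ref{l:composite} deals with composite knots, so let $K$ be prime.

If $K$ is $+$-amphicheiral, let $\mathcal S$ be the mirror containing $K_0$. Otherwise let $\mathcal S$ be the union of the mirrors in Lemma~\ref{l:group}(2). In both cases $\mathcal S$ is $\Gamma$-invariant. A component $O_i$ that meets $\mathcal S$ has $w_i\le1$. Indeed, in the first case $K_0$ bounds a disc in $\mathcal S$ that meets $O_i$ at most twice, with opposite signs if twice. In the second case the same argument applies, with the roles exchanged, if $O_i$ lies in a mirror. If $O_i$ crosses a mirror, then the reflection reverses $O_i$, $K_0$ and $\SS$, so $w_i=0$.

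Polar components have $w_i=0$. A central component meets $\mathcal S$, because $\bar g$ preserves no component of $\SS\setminus\mathcal S$. Consequently $K$ is S-equivalent to $K^\flat\#K^\sharp\#K^c$, where:
\begin{itemize}
\item $K^\flat$ is obtained from $K_0$ by attaching only the companions of the components that miss $\mathcal S$;
\item $K^\sharp$ is the sum of the companions of the ordinary components that meet $\mathcal S$ and have $w_i=1$;
\item $K^c$ is the companion of the central component if there is one with $w_i=1$, and is trivial otherwise.
\end{itemize}
Each of these three sets of components is $\Gamma$-invariant. By Remark~\ref{r:sym}, each of the three knots is $\epsilon$-amphicheiral whenever $K$ is.

If $K$ is $+$-amphicheiral, then $K^\flat$ is trivial, by Lemma~\ref{l:mirror}. Otherwise the chambers decompose $K^\flat$ into $N$ equal summands. In either case $K^\flat=mJ^\flat$ for some $J^\flat$. As $g$ permutes the ordinary companions freely, $K^\sharp=mJ^\sharp$ for some $J^\sharp$. By the uniqueness of prime decomposition, $J^\flat$ and $J^\sharp$ are $\epsilon$-amphicheiral whenever $K$ is. Finally, if $K^c$ is nontrivial, $g$ induces a generalised free period of it of order $m$, and the induction hypothesis provides a knot $J^c$. We take $J=J^\flat\#J^\sharp\#J^c$.

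Now suppose that the prime knot $K$ is fibred. Then the fibration can be isotoped to restrict to a fibration of each JSJ piece, and every $w_i$ is nonzero (see \cite{EN}). If $K$ is $-$-amphicheiral, this contradicts Lemma~\ref{l:mirror}, as a component crossing a mirror has $w_i=0$. (A related analysis of fibred $-$-amphicheiral knots appears in \cite{DLS}.)

If $K$ is $+$-amphicheiral, then $K_0$ is trivial and all $w_i$ equal $1$. A fibre of the root meets $\partial N(O_i)$ in a single meridian of $O_i$. So the fibration extends to a fibration of the solid torus $E(K_0)$ by discs, and $\OO$ is the closure of a pure braid with axis $K_0$. The group of $\OO$ is the quotient of the free group $F_\mu$ by the relations saying that the braid acts trivially. This quotient is itself free of rank $\mu$, and $F_\mu$ is Hopfian. Hence the braid acts trivially on $F_\mu$, and so is trivial. The root is then a product, a contradiction.

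(2) Let $R_0$ be one of the knots of Theorem~\ref{thm2}(d) built on the Borromean rings. It is nontrivial and of type $\pm$. Its Alexander polynomial is $1$, since $K_0$ is trivial and $w_1=w_2=0$. Carry out Case 1 of Section~\ref{s:proofs} with $\mu=m+1$ and $P=J\#R_0$. Here $K_0$ is trivial and all components other than $A$ have $w_i=0$. So $K$ is S-equivalent to $mP$, and hence to $mJ$. Varying $R$ gives infinitely many examples.
\end{proof}

\section{The links with $K_0$ in a mirror are hyperbolic}\label{s:flat}

Let $W$ be a handlebody, and let $\delta$ be a system of discs cutting it into a ball $Z$. A multicurve $\mathcal P\subset\partial W$ transverse to $\partial\delta$ defines a \emph{Whitehead graph} $G$ on $\partial Z$. Its vertices are the two copies of each disc, and its edges are the arcs of $\mathcal P$. The next lemma combines Whitehead's cut vertex argument with a simple form of the cut pair arguments used for splittings of free groups (compare \cite{CM}).

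\begin{Lemma}\label{l:whitehead}
Suppose that $\mathcal P$ forms no bigon with $\partial\delta$, and that:
\begin{enumerate}
\item $G$ is connected and remains so when one or two vertices are deleted;
\item each disc of $\delta$ carries three marked points of $\mathcal P$ such that, on either side of the disc, the three edges issuing from them lead to three different vertices.
\end{enumerate}
Then $\partial W\setminus\mathcal P$ is incompressible, and every incompressible annulus in $W$ with boundary in $\partial W\setminus\mathcal P$ is boundary parallel.
\end{Lemma}

\begin{proof}
Consider an arc in $\partial Z$ that has both ends on a vertex $v$ and does not cross $G$. Since $G-v$ is connected, the arc cuts off a bigon containing no vertex. In particular $G$ has no loops, and so such a bigon contains no edge either.

Let $F$ be a compressing disc, or an annulus as in the statement. Isotope it to meet $\delta$ minimally, keeping $\partial F$ disjoint from $\mathcal P$. Then $F\cap\delta$ contains no circles. It is nonempty, since the faces of the connected graph $G$ are discs. By the first paragraph, no arc of $\partial F$ in $\partial Z$ has both ends on the same vertex. So no arc of $F\cap\delta$ cuts a disc off $F$. Hence $F$ is an annulus, and $\delta$ cuts it into rectangles, each joining two different vertices.

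Let $D$ be such a rectangle, joining $v$ and $v'$. As $G-\{v,v'\}$ is connected, $\partial D$ bounds a disc $D'\subset\partial Z$ that meets no other vertex. It consists of a part of $v$, a part of $v'$ and a band in $\partial W$. All edges in the band join $v$ to $v'$. By (2), the part of $v$ contained in $D'$ has at most one marked point.

Each arc of $F\cap\delta$ divides its disc into two parts, and exactly one of them has at most one marked point. So the two rectangles adjacent to this arc select the same part. We can therefore push every arc across the selected part, and every rectangle onto its band. This is a homotopy of $F$ into $\partial W$ relative to $\partial F$. By \cite[Corollary 5.5]{W}, $F$ is boundary parallel.
\end{proof}

\begin{Proposition}\label{p:twist}
Let $\OO$ be the ring, possibly together with the two polar components of Subsection~\ref{ss:one}. If $K'$ is a $u$-invariant curve crossing every $c_i$, then $L=T^j(K')\cup\OO$ is hyperbolic for all large $j$.
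\end{Proposition}

\begin{proof}
Let $W$ be the part of $E(\OO)$ on one side of $S_1$. It is a handlebody, and the halves of the discs spanning $\OO$ form a system $\delta$ as above. Let $\mathcal M\subset\partial W$ consist of one meridian for each component of $\OO$.

We first describe the Whitehead graph $G_c$ of $\mathcal M\cup\bigcup c_i$. For the ring alone, let $a_i$ and $b_i$ be the vertices corresponding to the sides $x>0$ and $x<0$ of $\alpha_i$. The curve $c_i$ contributes the edges $a_ia_{i+1}$ and $b_ib_{i+1}$, and the meridians contribute the edges $a_ib_i$. So $G_c$ is the prism over an $r$-cycle, which is $3$-connected.

The arc $\alpha_N$ cuts the edges $a_0a_1$ and $a_{2k}a_{2k+1}$. It thus replaces the upper cycle by two cycles joined by an edge. The arc $\alpha_S$ does the same to the lower cycle, at $b_kb_{k+1}$ and $b_{3k}b_{3k+1}$. We obtain a simple cubic graph made of four disjoint cycles. Any two cycles are joined by an edge, and every vertex is adjacent to a cycle other than its own. An edge cut that splits no cycle has at least three edges. A cut with at most two edges that splits a cycle contains no edge outside that cycle. Then the other three cycles lie on one side, and so do all vertices of the split cycle, which is absurd. So $G_c$ is $3$-edge-connected and, being cubic, $3$-connected.

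Now straighten the arcs, the $c_i$ and $K_0=T^j(K')$ to geodesics of $\Sigma$, and put $\mathcal P=\mathcal M\cup K_0$. There are no bigons. By $(*)$, for large $j$ the Whitehead graph of $\mathcal P$ contains a copy of $G_c$, so condition (1) of Lemma~\ref{l:whitehead} holds. On each disc, mark the point of $\mathcal M$ and two points at which $K_0$ follows the two curves $c_i$ that meet this disc. Since $G_c$ is simple, condition (2) holds.

The manifold $E(L)$ is the double of $W$ along $F=\partial W\setminus N(\mathcal P)$. The components of $F$ are incompressible and have negative Euler characteristic. So $E(L)$ is irreducible. An incompressible torus meeting $F$ minimally is cut by $F$ into incompressible annuli. By Lemma~\ref{l:whitehead} and minimality, each of them is parallel to a neighbourhood of one curve of $\mathcal P$. Adjacent annuli correspond to the same curve, since no component of $F$ is an annulus. So the torus is boundary parallel.

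An atoroidal Seifert fibred link exterior has at most three boundary components, and $E(L)$ has at least five. By Thurston's hyperbolisation theorem, $L$ is hyperbolic.
\end{proof}

This proves Proposition~\ref{p:roots}(2), and also Proposition~\ref{p:roots}(1) for $\mu=mk$. For the other links of Subsection~\ref{ss:two}, recall that removing a simple closed geodesic from a finite-volume hyperbolic $3$-manifold gives a manifold that is again hyperbolic (see \cite{Ko,A}). If a hyperbolic link is invariant under a reflection, its punctured mirror is totally geodesic. Any simple closed curve in the mirror with at least two punctures on each side is therefore isotopic to a simple closed geodesic, and can be added to the link.

Start with the link for $\mu=mk\geq4$. The mirror $S_2$ has six punctures: two from $K_0$, at $\re z_1=3/4$, and four from the ring, at $\re z_1=0$. The curve $A$ has three of them on each side, which settles the case $\mu=mk+1\geq 5$.

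For $m=4$, the curve $O_N$ has two punctures on one side and four on the other, so it can be added. The resulting link is still invariant under the reflection in $u(S_2)$. In that mirror $O_S$ has two punctures on one side and six on the other, so it can be added in turn.

The exterior of the link for $(m,\mu)=(2,3)$ is finitely covered by that of the link for $(6,7)$, so it is hyperbolic. The Borromean rings are well known to be hyperbolic. This completes the proof of Proposition~\ref{p:roots}(1).

\section{Hyperbolic links with $K_0$ knotted}\label{s:knotted}

We prove Proposition~\ref{p:roots}(3). We consider compact $3$-manifolds, not necessarily orientable, whose boundary is nonempty and has only components of negative Euler characteristic. Such a manifold is \emph{excellent}, in the sense of Myers, exactly when it is hyperbolic with totally geodesic boundary. It is then irreducible, its boundary is incompressible, it contains no incompressible torus, and its incompressible annuli are boundary parallel. We use three facts.
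\begin{itemize}
\item Every properly embedded arc in a connected manifold of the kind considered is homotopic, relative to its ends, to an arc with excellent exterior \cite[Theorem 1.1]{My}.
\item Glue two excellent manifolds along a subsurface of negative Euler characteristic of their boundaries. If this subsurface and its complements in the two boundaries are incompressible, the result is excellent \cite[Lemma 2.1]{My}.
\item There is a $2$-string tangle with excellent exterior, each string of which is unknotted. To obtain one, remove a neighbourhood of one edge of Kinoshita's $\theta$-curve. All three cycles of this graph are unknotted, and its exterior is hyperbolic with totally geodesic boundary (see \cite[Example 3.3.12]{Th} and \cite{PZ}).
\end{itemize}

Let $\Lambda=\langle u,\sigma_2\rangle$, where $u=u_m$. The stabiliser in $\Lambda$ of the chamber $Y=\{0\le\arg z_2\le2\pi/m\}$ is generated by the point reflection $\tau=u\sigma_2$. The two \emph{faces} of $Y$ are the discs $\{\arg z_2=0\}$ and $\{\arg z_2=2\pi/m\}$, which meet along $A$. Write $\mu=mk$ or, in the \emph{polar case}, $m=4$ and $\mu=4k+2$. In both cases $k\ge1$.

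Take $k$ small disjoint round circles, perpendicular to the first face and centred at interior points of it with $\re z_1>1/2$. Let $\OO$ be their $\Lambda$-orbit, together with $O_N$ and $O_S$ in the polar case. This is a trivial link with $\mu$ components, and the small circles are ordinary. Let $K_0$ be the circle $\{z_1=0\}$, with a $\Lambda$-orbit of small trefoils tied into it. It is a composite knot through the fixed points of $\tau$.

Set $L=K_0\cup\OO$ and $Y_0=Y\cap E(L)$. The involution $\tau$ acts freely on $Y_0$. Choose an arc with excellent exterior in $Y_0/\tau$, joining the boundary of $N(K_0)$ to the boundary of the neighbourhood of a small circle. This arc determines a ball meeting $L$ in a trivial $2$-string tangle. In all $\Lambda$-translates of the ball, replace this tangle equivariantly by the excellent one above.

One string belongs to $K_0$ and the other to $\OO$, and each string is unknotted. So neither the knot type of $K_0$ nor the link type of $\OO$ changes. We keep the notation $L$ and $Y_0$. By the gluing lemma, applied to a four-holed sphere, $Y_0/\tau$ is now excellent. Hence so is $Y_0$. It remains to prove the following.

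\begin{Lemma}
The link $L$ is hyperbolic.
\end{Lemma}

\begin{proof}
The surface $\partial Y_0$ is a sphere with tubes attached, one for each arc of $L$ through the interior of $Y$. The cores of the tubes are essential and pairwise nonparallel. We define a graph $\mathcal G\subset\partial Y_0$ as follows.
\begin{itemize}
\item If $m=2$, it is empty.
\item If $m\ge4$ and we are not in the polar case, it is the circle $A$. Each face contains $2k+1\geq 3$ feet of tubes, so $A$ is essential and is not parallel to the core of a tube.
\item In the polar case, it has two $4$-valent vertices, namely the rectangles $\partial N(O_N)\cap Y$ and $\partial N(O_S)\cap Y$. Its edges are the four arcs of $A\cap Y_0$. The arc of $O_N$ divides the first face into two regions. One contains the feet of the small circles and the other contains the foot of $K_0$. The same holds for the second face.
\end{itemize}
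In all cases, no cycle of $\mathcal G$ bounds a disc in $\partial Y_0$. In the polar case it follows that $\mathcal G$, which has three independent cycles, is not contained in an annulus.

Suppose that $E(L)$ is reducible or has a JSJ torus. By the equivariant sphere and torus theorems \cite{MSY,MS}, there is an essential sphere or torus $V$ that is equal to or disjoint from each of its $\Lambda$-translates. It is invariant under the reflection in every mirror that it meets, and is transverse to that mirror. We may assume that it meets $Y_0$. Let $F$ be a component of $V\cap Y_0$. Then $V$ is obtained from $F$ by repeated reflection, so $F$ is a reflection orbifold of nonnegative Euler characteristic.

For $m\geq 4$, the corners of $F$ lie on $A$ and have angle $2\pi/m$. They are even in number, since $\partial F$ changes face at each of them. For $m=2$ there are no corners. So $F$ is closed, or a disc with at most four corners, or an annulus without corners. It is not closed, as $Y_0$ is excellent.

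\medskip
{\bf Case 1.} \emph{$F$ is a disc.} Then $F$ is parallel to a disc $D\subset\partial Y_0$, which contains no tube. The intersection $\mathcal G\cap D$ is a forest with at most four ends. So it consists either of at most two arcs, or of one vertex with its four half-edges. Reflect the ball between $F$ and $D$ repeatedly. In the first situation we obtain a ball or a solid torus in $E(L)$ bounded by $V$. In the second, we obtain a collar between $V$ and the boundary torus of a polar component.

\medskip
{\bf Case 2.} \emph{$F$ is an annulus.} Its core is essential in the torus $V$, so $F$ is incompressible. It is therefore parallel to an annulus $D\subset\partial Y_0$ whose boundary misses $\mathcal G$ and the tubes. By the description of $\partial Y_0$, there are three possibilities: $D$ lies in a mirror, or is a neighbourhood of $\mathcal G=A$, or is a neighbourhood of a single tube. Reflecting as before, we see that $V$ bounds a solid torus in $E(L)$ in the first two situations, and is boundary parallel in the third.

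\medskip
Both cases contradict the choice of $V$. So $E(L)$ is hyperbolic or Seifert fibred. The components of a link with Seifert fibred exterior are trivial knots or torus knots \cite{BM}, whereas $K_0$ is composite. Hence $L$ is hyperbolic.
\end{proof}

\end{document}
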